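\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\SHELL}{\mathsf{SHELLABILITY}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\gen}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Shellings from disjoint paths]{Shellings from disjoint paths,\\
with a short proof of NP-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner proved that it is
$\NP$-complete to decide whether a $2$-dimensional simplicial complex is
shellable. Their proof, like its simplification by Santamar\'ia-Galvis and
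Woodroofe, glues together topological gadgets for all of the variables and
clauses of a Boolean formula.

We give a shorter proof, in which the formula is encoded in two graphs. The
complex consists of the suspensions of the graphs, a triangle for each vertex
where they cross, and seven fixed triangles. It is shellable exactly when the
graphs contain a pair of disjoint paths. We also give a smaller construction
of the turbine complexes of Santamar\'ia-Galvis and Woodroofe, although our
reduction does not need them.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{shelling} assembles a simplicial complex one facet at a time, with each
facet attached along faces of codimension one. (Definitions are in
Section~\ref{sec:background}.) A shelling of a pure complex determines its
homotopy type and shows its face ring to be Cohen--Macaulay. For these reasons,
shellings are a standard tool in topological and algebraic combinatorics
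\cite{Bjorner,Stanley}.

The problem $\SHELL$ is to decide whether a complex, given by its facets, has a
shelling. Danaraj and Klee \cite{DK1,DK2} asked about its complexity in 1978,
and solved it efficiently for $2$-dimensional pseudomanifolds. The general
question was answered four decades later.

\begin{thm}[{Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner
\cite[Theorem 1]{GPPTW}}]\label{thm:main}
$\SHELL$ is $\NP$-complete, and remains so for pure $2$-dimensional complexes.
\end{thm}

The proof in \cite{GPPTW} uses variants of Bing's house from \cite{MF,Tancer}
to control collapses, and passes from collapses to shellings by a theorem of
Hachimori \cite{Hachimori08}. The simplest earlier proof that we know is that
of Santamar\'ia-Galvis and Woodroofe \cite{SGW}. They replace the houses by
Hachimori's modified dunce hat \cite{Hachimori00} and by \emph{turbines}
assembled from several such hats, and they build shellings by gluing relative
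shellings. Both proofs need a sphere and a gadget with one free edge for each
variable, and a gadget with several free edges for each clause. Both read off a
truth assignment from the position of one special triangle in each sphere.
Pat\'ak and Tancer \cite{PT} have developed these gadgets further to prove
hardness for $3$-balls, and Woodroofe \cite{Woodroofe} has recently shown the
related problem of partitionability to be $\NP$-complete.

Our main result is a direct translation of a graph problem into $\SHELL$. A
\emph{red-blue pair} consists of connected simple graphs $R$ and $B$ with no
common edge, together with two distinct common vertices $s,t$ that are adjacent
in neither graph. The other common vertices are called \emph{crossings}. A
\emph{routing} is a pair of $s$--$t$ paths $P\subseteq R$ and $Q\subseteq B$
that meet only in $s$ and $t$.

\begin{thm}\label{thm:paths}
Let $R,B$ be a red-blue pair, and let $a,b,c,d$ be four additional vertices.
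Let $\Delta(R,B)$ be the complex whose facets are
\begin{enumerate}
\item the triangles $auv$ and $cuv$, for each edge $uv$ of $R$;
\item the triangles $buv$ and $duv$, for each edge $uv$ of $B$;
\item the triangle $abx$, for each crossing $x$; and
\item the seven triangles $ast$, $bst$, $bcs$, $ads$, $cdt$, $acd$, $abc$.
\end{enumerate}
Then $\Delta(R,B)$ is shellable if and only if the pair has a routing.
\end{thm}

A standard construction, which we recall in full, turns a Boolean formula into
a red-blue pair. Theorem~\ref{thm:main} then follows. The only outside result
used is the $\NP$-completeness of $\SAT$ \cite{Cook}.

The idea behind Theorem~\ref{thm:paths} is to watch the single edge $ab$. A
shelling must lay down both a red and a blue $s$--$t$ path before it can create
this edge. Until then it cannot use a crossing $x$ in both colors, since only
the triangle $abx$ connects the two colors in the link of $x$. Once $ab$ is
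present, there is no further obstruction. If $R$ and $B$ are themselves paths
with no crossing, then $\Delta(R,B)$ is a modified dunce hat with free edge
$ab$. Indeed, we obtained the seven fixed triangles by altering Hachimori's
triangulation \cite{Hachimori00}. Thus one hat serves for the entire formula.

The paper \cite{SGW} also proves that turbines exist with any number of free
edges. For completeness, we give a short proof of this second result.

\begin{thm}[{Santamar\'ia-Galvis and Woodroofe \cite[Theorem 1.2]{SGW}}]
\label{thm:turbines}
For every $n\geq1$ there are a $2$-dimensional complex $\Tau^{(n)}$ and a
subcomplex $\Upsilon$ with the following properties.
\begin{enumerate}
\item $\Tau^{(n)}$ is shellable and contractible, and its free faces form a
set $\mathcal F$ of $n$ disjoint edges.
\item $\Upsilon\cup\gen{\mathcal F}$ is a tree with exactly $n$ leaves, each
lying on an edge from $\mathcal F$.
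\item $(\Tau^{(n)},\Upsilon\cup\gen{\mathcal E})$ is shellable whenever
$\mathcal E\subsetneq\mathcal F$.
\end{enumerate}
\end{thm}

For $n=1$ the tree is a path of two edges, as it is in \cite{SGW}, and one of
its ends must be counted as a root rather than as a leaf. For $n\geq3$ our
turbines have $6n$ facets, in place of $11n$.

Section~\ref{sec:background} contains the definitions and two elementary
lemmas. We prove Theorems~\ref{thm:main} and~\ref{thm:paths} in
Section~\ref{sec:NP}, and Theorem~\ref{thm:turbines} in
Section~\ref{sec:turbines}.

\section{Background}\label{sec:background}

A \emph{simplicial complex} is a finite family of finite sets, its
\emph{faces}, that is closed under taking subsets. Its maximal faces are
\emph{facets}, and it is \emph{pure} if these all have the same size. A
nonempty face is \emph{free} if it is a proper subset of exactly one facet. We
write $\gen{\mathcal E}$ for the complex generated by a family $\mathcal E$,
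and abbreviate $\{u,v,w\}$ as $uvw$. In a pure $2$-dimensional complex, the
\emph{link} of a vertex $v$ is the graph formed by the edges $xy$ for which
$vxy$ is a face.

Given an ordering $\sigma_1,\dots,\sigma_m$ of the facets of $\Delta$, put
$\Delta_j=\gen{\sigma_1,\dots,\sigma_j}$. The ordering is a \emph{shelling} if,
for every $j>1$, each maximal set among the intersections
$\sigma_i\cap\sigma_j$ with $i<j$ has size $|\sigma_j|-1$. This can be tested
in polynomial time, so $\SHELL$ belongs to $\NP$.

When a triangle $\sigma$ is added to a complex $\Gamma$, we call a face
\emph{old} if it is in $\Gamma$, and \emph{new} otherwise. We say that $\sigma$
\emph{attaches} to $\Gamma$ if
\begin{equation}\label{eq:rule}
\begin{gathered}
\text{$\sigma$ has at least two old edges, or}\\
\text{$\sigma$ has an old edge whose opposite vertex is new.}
\end{gathered}
\end{equation}
This says exactly that the maximal old faces of $\sigma$ are edges. Thus a
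shelling of a pure $2$-dimensional complex $\Delta$ is an ordering in which
each triangle after the first attaches to the complex built so far. Similarly,
if $\Gamma\subseteq\Delta$ is a graph with at least one edge, then the
\emph{relative complex} $(\Delta,\Gamma)$ is \emph{shellable} if the triangles
of $\Delta$ can be attached one at a time, starting from $\Gamma$.

Both lemmas below are forms of well-known facts. The first will build our
shellings. For a graph $G$ and a vertex $v$ outside it, let $v*G$ denote the
set of triangles $vxy$ with $xy$ an edge of $G$.

\begin{lem}[Cone Lemma]\label{lem:cone}
Let $G$ be a connected graph and $v$ a vertex outside it. Let $\Gamma$ be a
complex that contains the edge $vu$ for some vertex $u$ of $G$. Suppose that
either
\begin{enumerate}
\item every vertex of $G$ that lies in $\Gamma$ is adjacent to $v$ in
$\Gamma$, or
\item $G\subseteq\Gamma$.
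\end{enumerate}
Then the triangles of $v*G$ that are not in $\Gamma$ can be attached one at a
time.
\end{lem}

\begin{proof}
List the edges of $G$ so that each contains $u$ or meets an earlier edge. Add
the corresponding triangles in this order, skipping those already present. Each
triangle $vxy$ then has an old edge through $v$, say $vx$. In case (1), either
$y$ is new or $vy$ is old. In case (2), $xy$ is old.
\end{proof}

The second lemma gives two properties of the stages of a shelling. For a set
$C$ of triangles, let $\partial C$ be the set of edges that lie in an odd
number of members of $C$.

\begin{lem}\label{lem:stages}
Let $\sigma_1,\dots,\sigma_m$ be a shelling of a pure $2$-dimensional complex.
For each $j$:
\begin{enumerate}
\item Every vertex of $\Delta_j$ has a connected link in $\Delta_j$.
\item If $Z$ is a set of edges of $\Delta_j$ in which every vertex has even
degree, then $Z=\partial C$ for some set $C$ of triangles of $\Delta_j$.
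\end{enumerate}
\end{lem}

\begin{proof}
We use induction, beginning with the trivial case $\Delta_0=\emptyset$.

(1) The link of a new vertex of $\sigma_j$ is a single edge. By
\eqref{eq:rule}, an old vertex $v$ of $\sigma_j$ lies on an old edge $vu$ of
$\sigma_j$. So the edge added to the link of $v$ meets the previous link at
$u$.

(2) Any two new edges of $\sigma_j$ meet in a new vertex, which lies on no
other edge of $\Delta_j$. Hence $Z$ contains all of the new edges or none of
them. So either $Z$ or its symmetric difference with $\partial\{\sigma_j\}$
lies in $\Delta_{j-1}$. Apply induction to this set, and in the second case add
$\sigma_j$ to the resulting $C$.
\end{proof}

\section{\texorpdfstring{$\NP$-completeness of $\SHELL$}{NP-completeness of
SHELLABILITY}}\label{sec:NP}

We first deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:paths}, and then
prove the two directions of the latter. Throughout, $\Delta=\Delta(R,B)$.

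\subsection{Reduction}\label{sub:reduction}

Finding disjoint monochromatic paths is known to be hard; see \cite{GLMM,Wu}.
The encoding below, with one path for the variables and one for the clauses,
follows the idea of Even, Itai and Shamir \cite{EIS}.

Take a formula in conjunctive normal form, with $n\geq1$ variables and no empty
clause. By adding clauses of the form $\ell\vee\neg\ell$, we may assume that
each of the $2n$ literals occurs. Let $k$ be the resulting number of clauses.
Create a vertex for each occurrence of a literal in a clause. These vertices
will be the crossings.

The graph $R$ has further vertices $s=r_0,r_1,\dots,r_n=t$. We join $r_{i-1}$
to $r_i$ by two paths. The interior vertices of one are the occurrences of the
$i$th variable in unnegated form, and those of the other are the occurrences of
its negation.

The graph $B$ has further vertices $s,q_0,q_1,\dots,q_k,t$. Its edges are
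$sq_0$ and $q_kt$, together with $q_{j-1}x$ and $xq_j$ for each occurrence $x$
in the $j$th clause.

Both graphs are connected, and neither contains the edge $st$. They share no
edge, since every edge of $B$ contains some $q_j$. So they form a red-blue
pair.

\begin{lem}\label{lem:sat}
This pair has a routing if and only if the formula is satisfiable.
\end{lem}

\begin{proof}
An $s$--$t$ path in $R$ amounts to a choice of one literal for each variable,
and it visits exactly the occurrences of the chosen literals. Regard the chosen
literals as the false literals of a truth assignment. An $s$--$t$ path in $B$
amounts to a choice of one occurrence in each clause. The two paths meet only
in $s$ and $t$ precisely when all of the chosen occurrences are true.
\end{proof}

The complex $\Delta$ is pure and $2$-dimensional, and its facets can be listed
from the formula in polynomial time. So Lemma~\ref{lem:sat} and
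Theorem~\ref{thm:paths} reduce $\SAT$ to $\SHELL$, as required for
Theorem~\ref{thm:main}.

\subsection{A routing implies shellability}\label{sub:forward}

Let $P,Q$ be a routing of a red-blue pair. We shell $\Delta$ in three steps.

\medskip
\emph{Step 1: the paths.} Begin with $ast$, and attach $a*P$ by
Lemma~\ref{lem:cone}~(1). Attach $bst$, in which $st$ is old and $b$ is new.
Since $P$ and $Q$ meet only at their ends, the only old vertices of $Q$ are $s$
and $t$. So Lemma~\ref{lem:cone}~(1) also lets us attach $b*Q$.

\emph{Step 2: the edge $ab$.} Attach $bcs$ and $ads$, in which $bs$ and $as$
are old while $c$ and $d$ are new. Attach $c*P$ and $d*Q$ by
Lemma~\ref{lem:cone}~(2). Now attach, in turn,
\[
cdt\ \text{ along } ct,\,dt;\qquad
acd\ \text{ along } ad,\,cd;\qquad
abc\ \text{ along } ac,\,bc.
\]

\emph{Step 3: the remaining triangles.} For each crossing $x$, attach $abx$.
This is possible because $ab$ is old, and either $ax$ is old (if $x$ is on
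$P$), or $bx$ is old (if $x$ is on $Q$), or $x$ is new. Every old vertex of $R$
is now on $P$ or is a crossing, so it is adjacent to $a$. Attach the rest of
$a*R$ by Lemma~\ref{lem:cone}~(1). After this, every old vertex of $B$ is still
on $Q$ or is a crossing, so we may attach the rest of $b*B$ in the same way.
Finally, attach the rest of $c*R$ and of $d*B$ by Lemma~\ref{lem:cone}~(2).

\medskip
Every facet has been used, so $\Delta$ is shellable.

\subsection{Shellability implies a routing}\label{sub:backward}

We start with the link of a crossing $x$ in $\Delta$. Its vertices fall into a
\emph{red side}, consisting of $a$, $c$ and the neighbors of $x$ in $R$, and a
\emph{blue side}, consisting of $b$, $d$ and the neighbors of $x$ in $B$. The
sides are disjoint because $R$ and $B$ share no edge. From the list of facets,
\begin{equation}\label{eq:bridge}
\text{$ab$ is the only edge between the two sides of the link of $x$.}
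\end{equation}

Now fix a shelling of $\Delta$, and let $j$ be the least index such that
$\Delta_j$ contains all three of the edges $ab$, $as$, $bs$. By
Lemma~\ref{lem:stages}~(2), there is a set $C$ of triangles of $\Delta_j$ with
\[
\partial C=\{ab,\,as,\,bs\}.
\]
For a vertex $v$, let $C_v$ be the graph formed by the edges $yz$ with
$vyz\in C$. The degree of $y$ in $C_v$ is the number of triangles of $C$
containing $vy$. So if $v\notin\{a,b,s\}$, then all degrees in $C_v$ are even,
and hence every edge of $C_v$ lies on a cycle of $C_v$.

\medskip
\emph{Step 1: $\Delta_j$ contains an $s$--$t$ path of each color.} If $x$ is a
crossing, then by \eqref{eq:bridge} no cycle of $C_x$ passes through $ab$. Thus
$abx\notin C$. The only other facet containing $ab$ is $abc$, so $abc\in C$.
Each of the edges $bc$, $ac$, $ad$, $cd$ lies in exactly two facets of
$\Delta$, and $C$ contains both of these or neither. Taking the four edges in
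turn, we find that
\[
bcs,\ acd,\ ads,\ cdt\in C.
\]
Therefore $C_c$ consists of the path $s,b,a,d,t$ and some edges of $R$. A cycle
of $C_c$ through $sb$ must follow this path, and return along an $s$--$t$ path
$P\subseteq R$. Likewise, $C_d$ consists of the path $s,a,c,t$ and some edges
of $B$, so it contains an $s$--$t$ path $Q\subseteq B$. Thus $c*P$ and $d*Q$
are contained in $C$.

\emph{Step 2: $\Delta_j$ contains no triangle $abx$ with $x$ a crossing.} Let
$sp$ be the first edge of $P$. It lies only in the facets $csp$ and $asp$, and
$csp\in C$, so $asp\in C$. Now $as$ lies in two triangles of $\Delta_j$, namely
$asp$ and $ads$, and so $as\in\Delta_{j-1}$. In the same way, if $sq$ is the
first edge of $Q$, then $bsq$ and $bcs$ are in $C$, and so $bs\in\Delta_{j-1}$.
By the choice of $j$, we have $ab\notin\Delta_{j-1}$. Hence only one triangle
of $\Delta_j$ contains $ab$, and this triangle is $abc$.

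\emph{Step 3: the paths are disjoint.} Suppose that a crossing $x$ lies on both
$P$ and $Q$. Then its link in $\Delta_j$ contains $c$ on the red side and $d$
on the blue side, but by Step~2 it does not contain the edge $ab$. By
\eqref{eq:bridge} this link is disconnected, contradicting
Lemma~\ref{lem:stages}~(1).

\medskip
So $P,Q$ is a routing. This completes the proofs of Theorems~\ref{thm:paths}
and~\ref{thm:main}.\qed

\begin{rem}
Every facet of $\Delta$ contains one of $a,b,c,d$. So $\SHELL$ is
$\NP$-complete even for pure $2$-dimensional complexes that are the union of
four vertex stars. As in \cite{GPPTW}, hardness in each fixed dimension greater
than $2$ follows by taking cones.
\end{rem}

\section{Smaller turbines}\label{sec:turbines}

We now prove Theorem~\ref{thm:turbines}, which played no part in the argument
above. We use two general facts. First, a shellable pure $2$-dimensional
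complex is homotopy equivalent to a bouquet of $2$-spheres \cite{Bjorner}, so
it is contractible if its Euler characteristic is $1$. Second, a free vertex of
a pure $2$-dimensional complex lies on two free edges, so there is no such
vertex when the free edges are disjoint.

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:turbines} for
$n=1$}{The case n=1}}

Let $\Tau^{(1)}=\Delta(R,B)$, where $R$ and $B$ are the paths $s,p,t$ and
$s,q,t$. This complex has $8$ vertices, $22$ edges and $15$ triangles. The edge
$ab$ lies in one triangle, the edges $as$ and $bs$ lie in three, and all other
edges lie in two. Put $\Upsilon=\gen{as}$. The shelling of
Section~\ref{sub:forward} begins with $ast$, which attaches to $\Upsilon$. So
the same order is a shelling of $(\Tau^{(1)},\Upsilon)$, and the three
properties follow.

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:turbines} for
$n\geq2$}{The case n>1}}

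As in \cite{SGW}, we place $n$ \emph{blades} around a central vertex $w$. The
other vertices are $x_i,y_i,z_i$, with indices modulo $n$. The $i$th blade
consists of the six triangles on the left of the following table.
\[
\begin{array}{l|l}
\text{triangle} & \text{why it attaches}\\ \hline
w\,x_i\,y_{i-1} & wx_i\text{ is old; and $y_{i-1}$ is new if $i=1$,
  while $x_iy_{i-1}$ is old if $i>1$}\\
x_i\,y_{i-1}\,z_i & x_iy_{i-1}\text{ is old and $z_i$ is new}\\
w\,y_{i-1}\,z_i & wy_{i-1}\text{ and $y_{i-1}z_i$ are old}\\
w\,x_{i+1}\,z_i & wz_i\text{ is old; and $x_{i+1}$ is new or $wx_{i+1}$ is old}\\
x_i\,y_i\,z_i & x_iz_i\text{ is old; and $y_i$ is new or $x_iy_i$ is old}
  \quad(i<n)\\
x_{i+1}\,y_i\,z_i & x_{i+1}z_i\text{ and $y_iz_i$ are old}\quad(i<n)
\end{array}
\]
Let $\Tau^{(n)}$ be generated by the $n$ blades, and let
$\Upsilon=\gen{wx_1,\dots,wx_n}$.

Each edge $x_iy_i$ lies in one triangle, and each edge $x_iy_{i-1}$ lies in
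three. The remaining edges are
\[
wx_i,\quad wy_i,\quad wz_i,\quad x_iz_i,\quad x_{i+1}z_i,\quad
y_{i-1}z_i,\quad y_iz_i,
\]
and each lies in two triangles. So $\mathcal F=\{x_1y_1,\dots,x_ny_n\}$, and
the Euler characteristic is $(3n+1)-9n+6n=1$. The tree
$\Upsilon\cup\gen{\mathcal F}$ is the union of the paths $w,x_i,y_i$, which
gives (2).

It remains to find the shellings. We start either from the empty complex, or
from $\Upsilon\cup\gen{\mathcal E}$ with $\mathcal E\subsetneq\mathcal F$. In
the second case we may assume by rotational symmetry that
$x_ny_n\notin\mathcal E$, so that the vertex $y_0=y_n$ is initially absent. Add
the blades in the order $1,\dots,n$, and the triangles of each blade in the
order of the table, but exchange the last two triangles of blade $n$.

When we start from the empty complex, the very first triangle needs no check.
The right column of the table verifies \eqref{eq:rule} for every other triangle
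except the final two. Of these, $x_1y_nz_n$ attaches along $x_1y_n$ and
$x_1z_n$, and then $x_ny_nz_n$ attaches along $x_nz_n$ and $y_nz_n$. This
proves (1) and (3).\qed

\end{document}
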